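\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering,top=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A (Main Theorem)}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corB}{Corollary B1}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{hypone}{Hypothesis H1}
\newtheorem*{hyptwo}{Hypothesis H2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
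\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title[Conditioned stochastic stability without uniform expansion]
{Conditioned stochastic stability of equilibrium states without uniform expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassols Cornudella, Castro and Lamb showed that a unique, mixing equilibrium state of a H\"older potential on a uniformly expanding $C^2$ repeller is the zero-noise limit of quasi-ergodic measures. We remove uniform expansion, mixing and H\"older continuity. For every $C^\infty$ map, and for every $C^1$ map with no critical point on the survivor set, a unique equilibrium state is conditioned stochastically stable provided that it has no negative Lyapunov exponent and satisfies a mild condition at the boundary of the hole. We also treat dominated splittings without mixed behaviour. The main tool is a lower bound for the growth rate of the perturbed process that holds for all $C^1$ maps. An example shows that the matching upper bound, and with it conditioned stochastic stability, fails for general smooth maps.
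\end{abstract}

\keywords{Stochastic stability; quasi-ergodic measures; equilibrium states; Lyapunov exponents; critical points}
\subjclass[2020]{37D35; 37D25; 37D30; 60J05}
\maketitle
\tableofcontents

\section{Introduction}

A chaotic map has many invariant measures. A classical way of selecting one is to add noise and follow the stationary measures as the noise vanishes. This procedure is suited to attractors. It says little about trajectories that spend a long time near a repeller and then leave.

For such transients, Bassols Cornudella, Castro and Lamb \cite{BCL} proposed to condition the noisy process on survival and to use quasi-ergodic measures in place of stationary ones. They proved that this selects equilibrium states on uniformly expanding repellers. Bassols Cornudella and Castro \cite{BC} extended the result to uniformly hyperbolic sets. Both proofs rely on the spectral theory of uniformly hyperbolic transfer operators, which excludes neutral orbits and critical points.

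In this paper we show that uniform expansion can be replaced by a sign condition on the Lyapunov exponents of the equilibrium state alone. Zero exponents are allowed, and the other invariant measures may be arbitrary.

\subsection{Conditioned stochastic stability}
Let $T$ be a $C^1$ map of a closed Riemannian manifold $M$, and let $D\subset M$ be closed. The complement of $D$ is the hole. We assume that the survivor set $\Lambda=\bigcap_{n\ge0}T^{-n}D$ is non-empty, and write $\cI$ for the set of invariant probability measures on it.

Let $X_n$ be the Markov process generated by random perturbations of $T$ of size $\e$, as in Section~\ref{sec:noise}. Given a continuous weight $w=e^\phi\ge0$, where $\phi=-\infty$ is allowed, put
\[
W_n=\1_{\{X_0,\dots,X_n\in D\}}\prod_{j=0}^{n-1}w(X_j),\qquad
\lambda_\e=\lim_{n\to\infty}\Big(\sup_{x\in D}\E_xW_n\Big)^{1/n}.
\]
The conditioned Birkhoff averages are the probability measures
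\[
\nu_{x,n}(f)=\frac1{\E_xW_n}\,\E_x\Big[W_n\,\frac1n\sum_{j=0}^{n-1}f(X_j)\Big].
\]

\begin{definition}
A probability measure $\nu_\e$ on $D$ is \emph{quasi-ergodic} if, for every bounded measurable $f$, we have $\nu_{x,n}(f)\to\nu_\e(f)$ for $\nu_\e$-almost every $x$. It is \emph{principal} if also $(\E_xW_n)^{1/n}\to\lambda_\e>0$ for $\nu_\e$-almost every $x$. A measure $\nu_0\in\cI$ is \emph{conditioned stochastically stable} for the weight $e^\phi$ if principal quasi-ergodic measures exist for all small $\e$, and every choice of them converges to $\nu_0$ in the weak$^*$ topology as $\e\to0$.
\end{definition}

The quasi-ergodic measures constructed in \cite{BCL,BC} are principal, because they are carried by the set where a bounded non-negative eigenfunction for $\lambda_\e$ is positive.

An \emph{equilibrium state} for a continuous potential $\psi$ is a measure attaining
\[
P(T,\psi,\Lambda)=\sup_{\mu\in\cI}\Big(h_\mu(T)+\int\psi\,d\mu\Big).
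\]
We need a condition at the boundary of the hole, called \emph{regularity} (Definition~\ref{def:regular}). Every measure supported in $\Int D$ is regular. If $D$ has Lipschitz boundary, so is every measure with $\mu(\partial D)=0$.

\begin{thmA}
Assume one of the following:
\begin{enumerate}
\item[(i)] $T$ is $C^1$, $\det dT\ne0$ on $\Lambda$, $\phi:M\to\R$ is continuous, and $\psi=\phi-\log|\det dT|$ on $\Lambda$;
\item[(ii)] $T$ is any $C^\infty$ map, $\psi:M\to\R$ is continuous, and $e^\phi=e^\psi|\det dT|$.
\end{enumerate}
Suppose that some equilibrium state $\nu_0$ for $\psi$ on $\Lambda$ is regular and has no negative Lyapunov exponent. Then principal quasi-ergodic measures exist for all small $\e$,
\[
\lim_{\e\to0}\log\lambda_\e=P(T,\psi,\Lambda),
\]
and all their accumulation points as $\e\to0$ are equilibrium states for $\psi$. In particular, if $\nu_0$ is the only equilibrium state, it is conditioned stochastically stable.
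\end{thmA}

The main theorem of \cite{BCL} is the case of (i) in which $T$ is $C^2$, $\phi$ is H\"older, $\Lambda$ is uniformly expanding and contained in $\Int D$, and $\nu_0$ is unique and mixing. Remark~\ref{rem:noise} compares the noise models.

\subsection{Thermodynamic formalism and Lyapunov exponents}
Let $\chi^+(\mu)$ be the $\mu$-average of the sum of the positive Lyapunov exponents, counted with multiplicity, and set
\[
\cF(\mu)=h_\mu(T)-\chi^+(\mu)+\int\phi\,d\mu\in[-\infty,\infty).
\]
This makes sense for every map, so one may ask whether the following always holds:
\begin{equation}\tag{$\star$}\label{star}
\begin{gathered}
\lim_{\e\to0}\log\lambda_\e=\sup_{\cI}\cF,\text{ and every accumulation point}\\
\text{of principal quasi-ergodic measures attains this supremum.}
\end{gathered}
\end{equation}
We prove that $\liminf\log\lambda_\e\ge\cF(\mu)$ for every $C^1$ map and every regular $\mu$ (Theorem~\ref{thm:local}). The rest of \eqref{star} holds under the following condition, whose terms are defined in Section~\ref{sec:det}.

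\begin{thmB}
Let $T$ be $C^1$, let $\phi:M\to\R$ be continuous, and assume that all measures in $\cI$ are regular. If every chain class in $D$ carries a dominated bundle without mixed behaviour, then \eqref{star} holds.
\end{thmB}

In one real or complex dimension, the same method needs no assumption on exponents.

\begin{corB}
Let $T$ be a circle map or a rational map of the Riemann sphere, with $T$ and $\phi$ as in (i) or (ii) of Theorem~A. If all measures in $\cI$ are regular and $\cF\not\equiv-\infty$, then \eqref{star} holds.
\end{corB}

In general, however, \eqref{star} is false. The next result also shows that the factor $|\det dT|$ cannot simply be dropped from the weight in (ii), and that convergence can fail without uniqueness.

\begin{thmC}
In both statements below, $T$ is a $C^\infty$ circle map, the noise is additive, and $\Lambda\subset\Int D$.
\begin{enumerate}
\item There is an example with $\phi=0$ in which $\Lambda$ carries exactly two ergodic measures, both Dirac masses at hyperbolic repelling fixed points, and $\liminf\log\lambda_\e>\sup\cF$. The one with strictly smaller $\cF$ is conditioned stochastically stable.
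\item There is an example with $\phi\in C^\infty$ and $\Lambda$ uniformly expanding in which no choice of principal quasi-ergodic measures converges.
\end{enumerate}
\end{thmC}

\subsection{Context of the results}
The closest results are \cite{BCL,BC} and the earlier work of Kifer \cite{Kif}. Kifer proved the analogue of \eqref{star} for small diffusions under hyperbolicity conditions on the invariant sets of the flow.

Without killing or weights, entropy arguments for zero-noise limits beyond uniform hyperbolicity are due to Cowieson and Young \cite{CY} and to Ara\'ujo and Tahzibi \cite{AT}. Varandas and Viana \cite{VV} proved stability of equilibrium states for a class of non-uniformly expanding maps, in a sense that involves no conditioning. We take the notion of a splitting without mixed behaviour from Yang and Cao \cite{YC}.

Our lower bound is a random counterpart of the deterministic estimates of Young \cite{You} and of Demers, Wright and Young \cite{DWY}, who also impose a condition at the boundary of the hole. Its proof uses no Pesin theory. At scale $\e$ the process is nearly linear, and Anderson's inequality \cite{And} controls its returns to a deterministic orbit.

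The upper bound adapts Misiurewicz's proof of the variational principle \cite{Mis}. It uses a standard cone estimate, in the spirit of \cite{CCE}. At critical points it uses a count of preimages by Taylor approximation and B\'ezout's theorem, an idea of Yomdin \cite{Yom}.

The method gives less at fixed $\e$ than the spectral approach of \cite{BCL,BC}: we claim neither uniqueness of $\nu_\e$ nor a spectral gap. Also, \cite{BC} allows asymmetric noise, which we must exclude in general (Remark~\ref{rem:noise}).

\subsection{Outline}
Section~\ref{sec:setup} gives the hypotheses, the two estimates behind Theorems~A and~B, and examples. Section~\ref{sec:direct} collects preliminary lemmas. Section~\ref{sec:local} proves the lower bound. Section~\ref{sec:global} proves the upper bound and deduces the results above. Appendix~\ref{sec:app} constructs principal quasi-ergodic measures.

\section{Setup, main results and examples}\label{sec:setup}

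Write $d=\dim M$ and let $\rho$ be the Riemannian volume. Lyapunov exponents take values in $[-\infty,\infty)$. Maps of an interval are treated by extending them to a circle.

\subsection{The deterministic dynamics}\label{sec:det}

\begin{hypone}
Either \textup{(a)} $T$ is $C^1$ and $\phi:M\to\R$ is continuous, or \textup{(b)} $T$ is $C^\infty$ and $w=e^\psi|\det dT|$ with $\psi:M\to\R$ continuous.
\end{hypone}

\begin{definition}\label{def:regular}
Put $\theta(x)=\inf_{0<t\le1}\rho(B(x,t)\cap D)/\rho(B(x,t))$. A measure $\mu\in\cI$ is \emph{regular} if $\mu(\partial D)=0$ and $\int\log\theta\,d\mu>-\infty$.
\end{definition}

An \emph{$\eta$-chain} is a sequence $y_0,\dots,y_n$ in $D$, with $n\ge1$, such that $\dist(Ty_j,y_{j+1})<\eta$ for all $j<n$. Write $x\sim y$ if, for every $\eta>0$, there are $\eta$-chains from $x$ to $y$ and from $y$ to $x$. The equivalence classes in $\{x:x\sim x\}$ are the \emph{chain classes}. Each class $R$ is compact and satisfies $T(R)\subset R\subset\Lambda$.

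\begin{definition}\label{def:dom}
Let $E\subset T_RM$ be a continuous subbundle of constant codimension $k$, with $dT(E_x)\subset E_{Tx}$. Let $\overline{dT}$ be the induced map on $T_RM/E\cong E^\perp$. We call $E$ \emph{dominated} if $\overline{dT}(x)$ is invertible for all $x\in R$ and, for some $N\ge1$,
\[
\|dT^N(x)|_{E_x}\|\;\|\overline{dT^N}(x)^{-1}\|\le\tfrac14\qquad(x\in R).
\]
Set $J_E=\log|\det\overline{dT}|$. We say that $E$ has \emph{no mixed behaviour} if $\chi^+(\mu)=\int J_E\,d\mu$ for every invariant measure $\mu$ on $R$.
\end{definition}

The last condition says that the exponents along $E$ are non-positive and the others are non-negative. The bundle $E=T_RM$ is always dominated, with $J_E=0$. The bundle $E=0$ is dominated when $R$ contains no critical point, with $J_E=\log|\det dT|$.

\subsection{The random perturbations}\label{sec:noise}

\begin{hyptwo}
The map $F:[-1,1]^m\times M\to M$ is $C^1$, $F(0,\cdot)=T$, and $V(x)=\partial_\omega F(0,x)$ is surjective for every $x$. The process is $X_{n+1}=F(\e u_n,X_n)$, where the $u_n$ are independent and uniform on $[-1,1]^m$.
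\end{hyptwo}

We write $T_\omega=F(\omega,\cdot)$. The number $\lambda_\e$ is the spectral radius of the operator
\[
\cP_\e f(x)=w(x)\,\E_x[(\1_Df)(X_1)]
\]
on bounded measurable functions on $D$, since $\cP_\e^n1(x)=\E_xW_n$.

\subsection{Main results}
We assume Hypotheses H1 and H2 throughout. By Proposition~\ref{prop:exist}, a principal quasi-ergodic measure exists whenever $\lambda_\e>0$.

\begin{theorem}\label{thm:local}
For every regular $\mu\in\cI$ we have $\liminf_{\e\to0}\log\lambda_\e\ge\cF(\mu)$.
\end{theorem}

\begin{theorem}\label{thm:global}
Let $\e_i\to0$ with $\log\lambda_{\e_i}\to\beta>-\infty$, and let $\nu_{\e_i}$ be principal quasi-ergodic measures converging to $\nu$. Then $\nu\in\cI$, the support of $\nu$ lies in a single chain class $R$, and:
\begin{enumerate}
\item $\beta\le\int\phi\,d\nu$;
\item under H1(a), $\beta\le h_\nu(T)+\int(\phi-J_E)\,d\nu$ for every dominated bundle $E$ over $R$;
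\item under H1(b), $\beta\le h_\nu(T)+\int\psi\,d\nu$.
\end{enumerate}
\end{theorem}

Multiplying $w$ by a constant shifts both sides of these inequalities equally and does not change $\nu_{x,n}$. In their proofs we therefore assume $w\le1$.

\subsection{Examples}

\subsubsection{The logistic map}
Let $T(x)=ax(1-x)$ with $1<a\le4$, and let $D=[-1/10,11/10]$, so that $\Lambda=[0,1]$. Corollary~B1 applies to the weights $e^\psi|T'|$ without any hyperbolicity assumption on $a$. Suppose that the topological entropy is positive and $\psi=0$. An ergodic measure of maximal entropy has positive exponent by Ruelle's inequality. By Theorem~A, every zero-noise limit then has maximal entropy.

\subsubsection{Holomorphic maps}
A holomorphic endomorphism of $\mathbb{CP}^k$ of degree at least two has a unique measure of maximal entropy, and its exponents are positive. See \cite{Lyu} for $k=1$ and \cite{BD1,BD2} in general. By Theorem~A(ii), this measure is conditioned stochastically stable for the weight $|\det dT|$ (the real Jacobian) whenever $\Int D$ contains its support. This includes $z^2+c$ for every $c$. The example in \cite{BCL} requires $c$ to be hyperbolic.

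\subsubsection{Neutral behaviour}
Theorem~A(i), with $D=M$, applies to every continuous potential for a $C^1$ circle map with $|T'|\ge1$. One such map is the Boole map, which is treated in \cite{BCL} after a neighbourhood of its neutral fixed point has been removed. Theorem~B applies to all toral automorphisms and to time-one maps of Anosov flows. It also applies to $C^1$ Axiom~A diffeomorphisms without cycles, when $\Lambda\subset\Int D$.

\section{Some direct consequences of the hypotheses}\label{sec:direct}

\begin{lemma}\label{lem:density}
There is $c_0\in(0,1)$ such that, for small $\e$, we always have $\dist(X_1,TX_0)\le\e/c_0$, and the process has a transition density $p_\e$ satisfying
\[
p_\e\le c_0^{-1}\e^{-d},\qquad p_\e(x,y)\ge c_0\e^{-d}\quad\text{if }\dist(y,Tx)\le c_0\e.
\]
\end{lemma}

\begin{proof}
Use the exponential chart at $Tx$, and let $\pi_x$ be the orthogonal projection onto $\ker V(x)$. As $\e\to0$, the map $u\mapsto(\e^{-1}F(\e u,x),\pi_xu)$ converges in $C^1$ on the cube, uniformly in $x$, to a linear isomorphism with uniformly bounded inverse. For small $\e$ it is therefore a diffeomorphism onto a uniformly bounded set containing a fixed ball about $0$. Its Jacobian is bounded above and below. Integrating out the second coordinate gives the bounds.
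\end{proof}

\begin{lemma}\label{lem:balls}
There is $c>0$ such that $\int_{B(x,t)\cap D}w\,d\rho\ge c\,t^d\,\theta(x)\,w(x)^{d+1}$ for all $x\in M$ and $0<t\le1$.
\end{lemma}

\begin{proof}
There is $c'\in(0,1)$ such that $w\ge c'w(x)$ on $B(x,c'w(x))$. Under H1(a) this is clear. Under H1(b) it holds because $w$ is comparable to the Lipschitz function $|\det dT|$. Now restrict the integral to $B(x,c'tw(x))\cap D$.
\end{proof}

The next lemma is the reason that Theorem~A(ii) needs no assumption on the critical set.

\begin{lemma}\label{lem:count}
If $T$ is $C^\infty$, then $\sup_{z\in M}\sum_{y\in T^{-1}z}|\det dT(y)|^\gamma<\infty$ for every $\gamma>0$.
\end{lemma}

\begin{proof}
Using finitely many charts, it suffices to consider preimages in the unit cube under a map $f:\R^d\to\R^d$ with bounded derivatives of all orders. Fix an integer $r\ge3$ with $2d/r<\gamma$. We claim that, for small $t$ and uniformly in $z$, at most $Kt^{-2d/r}$ points $y$ of the cube satisfy
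\begin{equation}\label{eq:sol}
f(y)=z,\qquad\|df(y)^{-1}\|\le1/t.
\end{equation}
The determinant is at most a constant times the least singular value. So the lemma follows from the claim by summing over dyadic $t$.

Choose $c\in(0,1)$ such that $\|df-df(y)\|\le t/4$ on the closed ball of radius $ct$ about any point $y$. If $y$ satisfies \eqref{eq:sol}, then $f$ is injective on that ball. Hence the closed balls $B_y$ of radius $ct/2$ about the solutions of \eqref{eq:sol} are disjoint.

Cover the unit cube by $O(t^{-2d/r})$ cubes of side $\kappa t^{2/r}$. For each small cube, let $Q$ be the Taylor polynomial of $f$ of degree $r$ at its centre. If the constant $\kappa$ is small, then $\|f-Q\|_{C^1}\le ct^2/8$ on the tripled cube. For small $t$, the tripled cube contains $B_y$ for every solution $y$ in the small cube.

The map $x\mapsto x-df(y)^{-1}(Q(x)-z)$ is $\frac12$-Lipschitz on $B_y$ and moves $y$ by at most $ct/8$. It thus has a fixed point in $B_y$, which is a non-degenerate solution of $Q=z$. By B\'ezout's theorem there are at most $r^d$ such solutions. This proves the claim.
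\end{proof}

We also record a standard fact.

\begin{lemma}\label{lem:sink}
An ergodic $\mu\in\cI$ whose exponents are all negative is carried by an attracting cycle. This cycle is a whole chain class.
\end{lemma}

\begin{proof}
Choose $N$ and $\eta,c>0$ such that $g=\log(\|dT^N\|+\eta)$ satisfies $\int g\,d\mu<-c$. By the maximal ergodic theorem, a set of points $x$ of positive measure satisfies $\sum_{i<q}g(T^{iN}x)\le-cq$ for all $q\ge1$. For such $x$, the map $T^{qN}$ is $e^{-cq}$-Lipschitz on a ball of fixed radius about $x$. By recurrence, for almost every such $x$, some $T^{qN}$ contracts this ball into itself. Ergodicity now shows that $\mu$ is carried by an attracting cycle. The cycle has arbitrarily small trapping neighbourhoods, which fine chains cannot leave.
\end{proof}

\section{The local problem}\label{sec:local}

We bound $\lambda_\e$ from below using paths that stay within distance $O(\e)$ of a deterministic orbit.

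\subsection{Following one orbit}
Fix $a\in(0,1)$ so small that $(1+\sup\|dT\|)a\le c_0$ and
\begin{equation}\label{eq:shift}
dT(x)v\in V(x)\big([-\tfrac12,\tfrac12]^m\big)\qquad\text{for all }x\in M\text{ and }|v|\le a.
\end{equation}
Put $w_D=\1_Dw$. If $y\in B(x,a\e)$, then $B(Tx,a\e)\subset B(Ty,c_0\e)$. Lemmas~\ref{lem:density} and~\ref{lem:balls} therefore give $c_1\in(0,1)$ such that, with $s=c_1\theta w^{d+1}\le1$,
\begin{equation}\label{eq:onestep}
\E_y\big[w_D(X_1);\,X_1\in B(Tx,a\e)\big]\ge s(Tx)\qquad\text{for }y\in B(x,a\e).
\end{equation}

This estimate loses a constant at each step, so we will use it only rarely. The next one has the correct exponential rate. For a linear map $L$ with singular values $\sigma_1,\dots,\sigma_d$, put
\[
\Phi(L)=\prod_{i=1}^d\max(1,\sigma_i)=\max_{0\le k\le d}\|\wedge^kL\|.
\]

\begin{lemma}\label{lem:return}
There are constants $K_*=K_*(d)\ge1$ and $K_\ell\ge1$, for $\ell\ge1$, with the following property. Let $N=q\ell$, and let $\e$ be small enough in terms of $N$. Then, for all $x\in M$ and $y\in B(x,a\e)$,
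\[
\P_y\big[X_N\in B(T^Nx,a\e)\big]\ge K_\ell^{-1}\prod_{i=0}^{q-1}\big(K_*\Phi(dT^\ell(T^{i\ell}x))\big)^{-1}.
\]
\end{lemma}

\begin{proof}
We linearise, centre the linear process, and cover its range.

\step1{Reduction to a centred linear process.}
Write $y=\exp_x(\e v_0)$ and define
\begin{equation}\label{eq:linear}
v_{j+1}=dT(T^jx)v_j+V(T^jx)u_j.
\end{equation}
Since $F$ is $C^1$, for fixed $N$ we have $X_N=\exp_{T^Nx}(\e v_N+o(\e))$, uniformly in $x$, $v_0$ and the $u_j$. It suffices to bound $\P[|v_N|\le a/2]$ from below.

By \eqref{eq:shift}, there is $u^*\in[-\frac12,\frac12]^m$ with $V(x)u^*=-dT(x)v_0$. Condition on the event $u_0-u^*\in[-\frac12,\frac12]^m$, which has probability $2^{-m}$. Then $\tilde u=(u_0-u^*,u_1,\dots,u_{N-1})$ is uniform on a box $\Omega$ symmetric about $0$. Moreover $v_N=L\tilde u$, where $L$ is the linear map obtained by running \eqref{eq:linear} from $0$ with inputs $\tilde u$. The map $L$ is surjective because $V$ is.

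\step2{The ball centred at the origin is the most likely.}
Anderson's inequality \cite{And} states that $\Leb(\Omega\cap(G+z))\le\Leb(\Omega\cap G)$ for all $z$, whenever $\Omega$ and $G$ are convex and symmetric about $0$. Take $G=\{u:|Lu|\le a/2\}$. It follows that no ball of radius $a/2$ is more likely to contain $L\tilde u$ than the one centred at $0$. Hence, if $\mathcal N$ such balls cover $L\Omega$, then
\[
\P[|v_N|\le a/2]\ge2^{-m}/\mathcal N.
\]

\step3{Covering the range.}
There is $r_\ell$, depending on $\ell$ but not on $q$ or $x$, such that every solution of \eqref{eq:linear} with inputs in the cube satisfies
\[
|v_{(i+1)\ell}-dT^\ell(T^{i\ell}x)v_{i\ell}|\le r_\ell.
\]
Suppose that $v_{i\ell}$ lies in a given ball of radius $r_\ell$. Then $v_{(i+1)\ell}$ lies in a box with half-sides $(\sigma_j+1)r_\ell$, where the $\sigma_j$ are the singular values of $dT^\ell(T^{i\ell}x)$. This box is covered by at most $K_*\Phi(dT^\ell(T^{i\ell}x))$ balls of radius $r_\ell$.

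By induction, $L\Omega$ is covered by at most $\prod_{i<q}K_*\Phi(dT^\ell(T^{i\ell}x))$ balls of radius $r_\ell$. Each of these is covered by a number of balls of radius $a/2$ that does not depend on $q$ or $x$. Step~2 completes the proof.
\end{proof}

\subsection{Proof of the main (local) result}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume $\int\phi\,d\mu>-\infty$. Almost every ergodic component of $\mu$ is regular, and $\cF(\mu)$ is the average of $\cF$ over the components. So we may also assume that $\mu$ is ergodic. Note that $\log s\in L^1(\mu)$. Put $\alpha=\chi^+(\mu)-\int\phi\,d\mu\ge0$ and fix $\delta>0$.

\step1{The cost of one block.}
The sequence $g_\ell=\log\Phi(dT^\ell)\ge0$ is subadditive. By the theorems of Kingman and Oseledets, $g_\ell/\ell\to\chi^+(\mu)$ in $L^1(\mu)$. Using this and the ergodic theorem, choose first $\ell$ and then $N=q\ell$ such that
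\begin{gather*}
\log K_*\le\delta\ell,\qquad\|g_\ell-\ell\chi^+(\mu)\|_{L^1(\mu)}\le\delta\ell,\\
\log K_\ell\le\delta N,\qquad\Big\|\sum_{j=1}^N\phi\circ T^j-N\int\phi\,d\mu\Big\|_{L^1(\mu)}\le\delta N.
\end{gather*}
Given $\eta>0$, call $x$ \emph{good} if $B(T^jx,\eta)\subset D$ and $w(T^jx)\ge\eta$ for $1\le j\le N$. Define
\[
b(x)=\begin{cases}
\displaystyle\delta N+\log K_\ell+\sum_{i<q}\big(\log K_*+g_\ell(T^{i\ell}x)\big)-\sum_{j=1}^N\phi(T^jx),&x\text{ good},\\
\displaystyle-\sum_{j=1}^N\log s(T^jx),&\text{otherwise}.
\end{cases}
\]
The measure of the good set tends to $1$ as $\eta\to0$. Since $\log s$ is integrable, we can fix $\eta$ so that the integral of $b$ over its complement is at most $\delta N$. Then
\begin{equation}\label{eq:cost}
\int(b-N\alpha)^+\,d\mu\le6\delta N.
\end{equation}

If $X_0\in B(x,a\e)$, then $\dist(X_j,T^jx)\le K'_N\e$ for $j\le N$, where $K'_N$ does not depend on $x$ or $\e$. For good $x$ and small $\e$, this gives $w_D(X_j)\ge e^{-\delta}w(T^jx)$ for $1\le j\le N$. Apply Lemma~\ref{lem:return} if $x$ is good, and apply \eqref{eq:onestep} $N$ times otherwise. For all small $\e$, all $x$ and all $y\in B(x,a\e)$, we obtain
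\begin{equation}\label{eq:block}
\E_y\Big[\prod_{j=1}^Nw_D(X_j);\,X_N\in B(T^Nx,a\e)\Big]\ge e^{-b(x)}.
\end{equation}

\step2{Summing over orbits.}
Let $n=pN$. By \eqref{eq:cost} and Markov's inequality, the set
\[
G_n=\Big\{x:\sum_{i<p}b(T^{iN}x)\le n(\alpha+12\delta)\Big\}
\]
has measure at least $1/2$.

By the Brin--Katok formula \cite{BK}, there are $r>0$ and a set of measure at least $3/4$ on which, for all large $n$, the $(n,r)$-Bowen balls have measure at most $\frac14e^{-n(h_\mu(T)-\delta)}$. A maximal $(n,r)$-separated subset $S_n$ of its intersection with $G_n$ then has at least $e^{n(h_\mu(T)-\delta)}$ points.

Take $\e$ so small that also $K'_N\e<r/2$. The events
\[
\{X_{iN}\in B(T^{iN}x,a\e)\text{ for }0\le i\le p\},\qquad x\in S_n,
\]
are then pairwise disjoint. By \eqref{eq:block} and the Markov property, there is $c>0$ such that
\[
\rho(M)\,\|\cP_\e^{n-1}1\|_\infty\ge\int\E_y\Big[\prod_{j=1}^nw_D(X_j)\Big]\,d\rho(y)
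\ge c\,\e^d\,e^{n(h_\mu(T)-\alpha-13\delta)}.
\]
None of the conditions on $\e$ depends on $p$. Letting $p\to\infty$ gives $\log\lambda_\e\ge\cF(\mu)-13\delta$ for all small $\e$.
\end{proof}

\section{The global problem}\label{sec:global}

We now consider all surviving paths. If each itinerary has small weight while the total weight is large, the limit measure must have large entropy.

\subsection{The weight of an itinerary}

\begin{definition}
Let $R$ be a chain class and let $\gamma\ge0$. A continuous $\Psi:M\to\R$ is a \emph{$\gamma$-majorant} on $R$ if there are $r,\e_0,K>0$ such that
\begin{equation}\label{eq:major}
\E_x\big[W_n^{1+\gamma};\,X_j\in a_j\text{ for }1\le j\le n\big]\le K\e^{-d}\exp\sum_{j=1}^n\inf_{a_j}\Psi
\end{equation}
for all $\e<\e_0$, $x\in D$, $n\ge1$, and all Borel sets $a_j$ of diameter at most $r$ and at distance at most $r$ from $R$.
\end{definition}

\begin{lemma}\label{lem:dom}
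Assume H1(a), and let $E$ be a dominated bundle over $R$. Let $\Psi_0$ be a continuous extension to $M$ of $(\phi-J_E)|_R$. Then $\Psi_0+\delta$ is a $0$-majorant on $R$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Let $k$ and $N$ be as in Definition~\ref{def:dom}. The case $k=0$ follows from the continuity of $\phi$, so let $k\ge1$. The density of $X_1$ is at most $c_0^{-1}\e^{-d}$. We fix all later noise values and estimate the volume of the set $Z$ of positions $X_1$ that produce the itinerary $a_1,\dots,a_n$. We may assume $Z\ne\emptyset$.

Put $q=\lfloor(n-1)/N\rfloor$. For $0\le i\le q$, choose $z_i\in R$ with $a_{1+iN}\subset B(z_i,3r)$. Use the exponential chart at $z_i$, with coordinates $(u,v)\in E_{z_i}\oplus E_{z_i}^\perp$. As $r,\e_0\to0$, the set $a_{1+iN+j}$ becomes uniformly close to $T^jz_i$, for $i<q$ and $0\le j\le N$. In particular, $z_{i+1}$ is close to $T^Nz_i$.

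Let $G_i$ be the $N$-step random map from the ball $B(z_i,3r)$ in chart $i$ to chart $i+1$. By continuity and invariance of $E$, its derivative is everywhere within $\eta$ of a fixed matrix
\[
\begin{pmatrix}L_i&H_i\\0&U_i\end{pmatrix},\qquad
\|L_i\|\,\|U_i^{-1}\|\le\tfrac14,\qquad
\log|\det U_i|=\sum_{j<N}J_E(T^jz_i).
\]
Here $\eta\to0$ as $r,\e_0\to0$, and the norms of $H_i$ and $U_i^{-1}$ are uniformly bounded.

Fix $\kappa\ge1$ larger than a uniform bound for $4\|H_i\|\|U_i^{-1}\|$. For small $\eta$, every matrix within $\eta$ of the one above preserves the cone $\{|u|\le\kappa|v|\}$. Integrate the derivative along a segment. We find that if the difference $(\Delta u,\Delta v)$ of two points lies in this cone, then so does the difference $(\Delta u',\Delta v')$ of their images under $G_i$. Moreover $|\Delta v'-U_i\Delta v|\le\eta(1+\kappa)|\Delta v|$. For small $\eta$ this gives
\begin{equation}\label{eq:lip}
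|U_i\Delta v|\le e^{\delta/(2k)}|\Delta v'|.
\end{equation}

Fix a slice $\{u=u_0\}$ of $Z$ in chart $0$. Let $S_i$ be the set of $v$-coordinates of its image in chart $i$. All differences within this image lie in the cone, so $v$ determines $u$. Thus $G_i$ induces a surjection $S_i\to S_{i+1}$. By \eqref{eq:lip} it is a bijection, and its inverse followed by $U_i$ is $e^{\delta/(2k)}$-Lipschitz. In terms of outer measure,
\[
\Leb_k(S_i)\le e^{\delta/2}|\det U_i|^{-1}\Leb_k(S_{i+1}).
\]
The set $S_q$ is bounded. Iterating and integrating over $u_0$ gives
\[
\rho(Z)\le Ke^{\delta n/2}\prod_{i<q}|\det U_i|^{-1}.
\]

For small $r$ and $\e_0$, the values of $\phi$ and $\Psi_0$ on $a_{1+iN+j}$ are within $\delta/4$ of their values at $T^jz_i$. This proves \eqref{eq:major}, since the at most $N$ remaining steps only change $K$.
\end{proof}

\begin{lemma}\label{lem:crit}
Assume H1(b) and let $\gamma>0$. There is $K_\gamma\ge0$ with the following property. If $\delta>0$ and $\zeta:M\to[0,1]$ is continuous and equals $1$ near the critical set $\{\det dT=0\}$, then $\psi+\delta+K_\gamma\zeta$ is a $\gamma$-majorant on every chain class.
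\end{lemma}

\begin{proof}
Define $f_1=p_\e(x,\cdot)$ and
\[
f_{j+1}(z)=\int_{a_j}f_j(y)\,w(y)^{1+\gamma}p_\e(y,z)\,d\rho(y).
\]
The left side of \eqref{eq:major} is at most $\rho(M)\|f_n\|_\infty$, and $\|f_1\|_\infty\le c_0^{-1}\e^{-d}$. It suffices to show that
\begin{equation}\label{eq:sup}
\|f_{j+1}\|_\infty\le\|f_j\|_\infty\exp\inf_{a_j}(\psi+\delta+K_\gamma\zeta).
\end{equation}

By Lemma~\ref{lem:density} and the area formula,
\[
\int w(y)^{1+\gamma}p_\e(y,z)\,d\rho(y)\le K\e^{-d}\int_{B(z,2\e/c_0)}\ \sum_{y\in T^{-1}z'}|\det dT(y)|^\gamma\,d\rho(z').
\]
By Lemma~\ref{lem:count}, this is bounded independently of $z$ and $\e$. Choose $K_\gamma\ge0$ so that $e^{K_\gamma+\min\psi}$ is a bound. Then \eqref{eq:sup} holds whenever $\zeta=1$ on $a_j$.

Otherwise $a_j$ meets the closure of $\{\zeta\ne1\}$, which is compact and contains no critical point. If $r$ and $\e_0$ are small, every $T_\omega$ with $\omega\in[-\e,\e]^m$ is then injective on $a_j$. On $a_j$ we also have
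\[
\frac{w^{1+\gamma}}{|\det dT_\omega|}\le e^\psi\frac{|\det dT|}{|\det dT_\omega|}\le\exp\big(\inf_{a_j}\psi+\delta\big).
\]
Changing variables for each $\omega$ and averaging gives \eqref{eq:sup}.
\end{proof}

\subsection{Proof of the main (global) result}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The proof has four steps.

\step1{Restriction to one chain class.}
Fix $\e=\e_i$. Write $y\rightsquigarrow z$ if there is a $(2\e/c_0)$-chain from $y$ to $z$. Call $x$ \emph{typical} if $x\in\supp\nu_\e$, $\nu_{x,n}\to\nu_\e$ weakly, and $(\E_xW_n)^{1/n}\to\lambda_\e$. Since $C^0(D)$ is separable, $\nu_\e$-almost every point is typical. Fix a typical $x$, and consider the relatively open set $A=\{y\in D:y\rightsquigarrow x\}$.

From any typical $y$, some surviving path enters $B(x,\e/c_0)$ at a positive time. Replacing its endpoint by $x$ shows that $y\in A$. Thus $x\in A$ and $\nu_\e(A)=1$. It follows that $t_n=1-\nu_{x,n}(A)\to0$.

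A surviving path that leaves $A$ never returns to it. Put $n'=n-\lceil n\sqrt{t_n}\rceil-1$. Under the probability measure $W_n\P_x/\E_xW_n$, the event $X_{n'}\notin A$ has probability at most $nt_n/(n-n')\le\sqrt{t_n}$. Condition this measure on $X_{n'}\in A$, and let $\sigma$ be the resulting law of $(X_0,\dots,X_{n'})$. Since $w\le1$, for large $n$ its density with respect to $\P_x$ is at most $2W_{n'}/\E_xW_n$.

For each $i$, make this construction with $n$ large enough. We obtain points $x_i$, lengths $n_i\to\infty$ and path laws $\sigma_i$ such that:
\begin{enumerate}
\item[(a)] $d\sigma_i/d\P_{x_i}\le e^{-n_i\beta_i}W_{n_i}$, where $\beta_i\to\beta$;
\item[(b)] $n_i^{-1}\log\e_i\to0$;
\item[(c)] the average $\bar\nu_i$ of the laws of $X_0,\dots,X_{n_i-1}$ under $\sigma_i$ tends to $\nu$;
\item[(d)] $\sigma_i$-almost surely, $x_i\rightsquigarrow X_j\rightsquigarrow x_i$ for all $j\le n_i$.
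\end{enumerate}
Pass to a subsequence with $x_i\to x_\infty$. If $x_i\rightsquigarrow z_i\rightsquigarrow x_i$ and $z_i\to z$ along a subsequence, then $z\sim x_\infty$. Hence $x_\infty$ belongs to a chain class $R$, and the paths in (d) lie within distance $o(1)$ of $R$, uniformly. By (c), $\supp\nu\subset R$. Since $\dist(TX_j,X_{j+1})\le\e_i/c_0$, the measure $\nu$ is invariant.

\step2{Proof of (1).}
Relative entropy is non-negative, so (a) gives
\begin{equation}\label{eq:jensen}
n_i\beta_i\le\int\log W_{n_i}\,d\sigma_i=n_i\int\phi\,d\bar\nu_i.
\end{equation}
Item (1) follows because $\phi$ is upper semicontinuous.

\step3{If $\Psi$ is a $\gamma$-majorant on $R$, then $h_\nu(T)+\int\Psi\,d\nu\ge(1+\gamma)\beta$.}
Choose a finite Borel partition $\xi$ of $M$ into sets of diameter at most $r$ with $\nu$-null boundaries. Let $Q_i=W_{n_i}^{1+\gamma}\P_{x_i}$. Let $\mathbf a$ range over the $\xi$-itineraries of $(X_1,\dots,X_{n_i})$ that have positive $\sigma_i$-measure. By the log-sum inequality, (a) and \eqref{eq:jensen},
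\[
\sum_{\mathbf a}\sigma_i(\mathbf a)\log\frac{\sigma_i(\mathbf a)}{Q_i(\mathbf a)}
\le\int\log\frac{d\sigma_i}{dQ_i}\,d\sigma_i
\le-n_i\beta_i-\gamma\int\log W_{n_i}\,d\sigma_i
\le-(1+\gamma)n_i\beta_i.
\]
For large $i$, the bound \eqref{eq:major} applies to each $Q_i(\mathbf a)$. Write $\mathcal H_i=-\sum_{\mathbf a}\sigma_i(\mathbf a)\log\sigma_i(\mathbf a)$. By (b) and (c),
\begin{equation}\label{eq:entropy}
\liminf_{i\to\infty}\frac{\mathcal H_i}{n_i}\ge(1+\gamma)\beta-\int\Psi\,d\nu.
\end{equation}

Fix $N$. Let $\tau_i$ be the average, over $1\le j\le n_i-N+1$, of the laws of the itineraries of $(X_j,\dots,X_{j+N-1})$. Cut the path into blocks of length $N$ in each of the $N$ possible phases. Subadditivity and concavity of the Shannon entropy $H$ give
\[
N\mathcal H_i\le n_iH(\tau_i)+2N^2\log\#\xi.
\]
The averaged law of $(X_j,\dots,X_{j+N-1})$ converges weakly to the image of $\nu$ under $x\mapsto(x,\dots,T^{N-1}x)$. The boundaries of the product cells are null for this limit. Therefore $H(\tau_i)\to H_\nu(\bigvee_{j<N}T^{-j}\xi)$. Letting $i\to\infty$ and then $N\to\infty$, we get $\limsup\mathcal H_i/n_i\le h_\nu(T)$. Together with \eqref{eq:entropy}, this proves the claim.

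\step4{Proof of (2) and (3).}
Item (2) follows from Step~3 and Lemma~\ref{lem:dom}. Under H1(b), Step~3 and Lemma~\ref{lem:crit} give
\[
(1+\gamma)\beta\le h_\nu(T)+\int\psi\,d\nu+\delta+K_\gamma\int\zeta\,d\nu.
\]
By (1), the critical set is $\nu$-null, since $\phi=-\infty$ there. For fixed $\gamma$, the last two terms can thus be made arbitrarily small. Letting $\gamma\to0$ proves (3).
\end{proof}

\subsection{Proofs of Theorems A and B and of Corollary B1}

\begin{proof}[Proof of Theorem~A]
As $\nu_0$ has no negative exponent, $\chi^+(\nu_0)=\int\log|\det dT|\,d\nu_0$. Hence $\cF(\nu_0)=P$, where $P=P(T,\psi,\Lambda)$. Theorem~\ref{thm:local} gives $\liminf\log\lambda_\e\ge P$. By Proposition~\ref{prop:exist}, principal quasi-ergodic measures exist for small $\e$.

Every sequence $\e_i\to0$ has a subsequence along which $\log\lambda_{\e_i}\to\beta$ and $\nu_{\e_i}\to\nu$. Apply Theorem~\ref{thm:global}, using (2) with $E=0$ in case (i), and (3) in case (ii). This gives
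\[
P\le\beta\le h_\nu(T)+\int\psi\,d\nu\le P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~B and Corollary~B1]
Theorem~\ref{thm:local} gives $\liminf\log\lambda_\e\ge\sup\cF>-\infty$. With $\beta$ and $\nu$ as above, it suffices to prove $\beta\le\cF(\nu)$. In Theorem~B this is Theorem~\ref{thm:global}(2), since $\int J_E\,d\nu=\chi^+(\nu)$.

In Corollary~B1, all exponents of an ergodic measure coincide. If the class $R$ of $\nu$ is an attracting cycle, then $\cF(\nu)=\int\phi\,d\nu\ge\beta$ by Theorem~\ref{thm:global}(1). Otherwise $\nu$ has no negative exponent, by Lemma~\ref{lem:sink}. Then $\cF(\nu)=h_\nu(T)+\int\psi\,d\nu\ge\beta$ by Theorem~\ref{thm:global}(2) or (3).
\end{proof}

\begin{remark}\label{rem:noise}
In \cite{BCL} the family $F$ may depend on $\e$. If $\Lambda\subset\Int D$ is uniformly expanding, Theorem~A(i) holds in that generality too. Indeed, the proofs of Proposition~\ref{prop:exist} and Theorem~\ref{thm:global}(2) need only that the random maps tend to $T$ uniformly in $C^1$ and that each $p_\e$ is bounded. One replaces $\e^{-d}$ by $\sup p_\e$.

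For the lower bound, use a metric in which $dT$ expands on $\Lambda$. Fix $\delta>0$, then take $r$ small, and then $\e$ small. For $x\in\Lambda$, each random map has an inverse branch from $B(Tx,r)$ into $B(x,r)$ with Jacobian at least $e^{-\delta}/|\det dT(x)|$. So, for every noise sequence, the points that $r$-shadow $x$ for $n$ steps have volume at least $ce^{-\delta n}/|\det dT^n(x)|$. Summing over $(n,2r)$-separated subsets of $\Lambda$ gives $\log\lambda_\e\ge P-3\delta$.

When zero exponents occur, some centring of the noise is necessary. Take $T$ to be the identity, $D=[-1,1]$, $\phi=0$, and additive noise uniform on $[-\e,2\e]$. Then $\cF(\delta_0)=0$, but Chernoff's bound keeps $\lambda_\e$ away from $1$ uniformly in $\e$.
\end{remark}

\subsection{Proof of Theorem C}
We work on $\R/10\mathbb Z$, with $X_{j+1}=T(X_j)+\omega_j$ and $\omega_j$ uniform on $[-\e,\e]$.

\begin{proof}[Proof of Theorem~C(1)]
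Let $D=I_1\cup I_2\cup I_3$, and let $T$ be a $C^\infty$ map with
\[
T(x)=\begin{cases}2x&\text{on }I_1=[-0.1,0.6],\\-(x-1)^2&\text{on }I_2=[0.9,1.1],\\3+\frac32(x-3)&\text{on }I_3=[2.9,3.1].\end{cases}
\]
Negative points escape, so $\Lambda=\{0,3\}\cup\{2^{-j}:j\ge0\}$. The ergodic measures are $\delta_0$ and $\delta_3$, and $\cF(\delta_0)=-\log2<-\log\frac32=\cF(\delta_3)$.

The noise closes a loop through the critical point $1$. Let $B=\{y:|y-1|\le\sqrt\e/2\}$, and choose $n$ with $\e/16<2^{-n}\le\e/8$. If $X_0\in B$, then $X_1$ has density $1/(2\e)$ on $[-\e,3\e/4]$. The variable $Y=\sum_{j=1}^n2^{-j}\omega_j$ is independent of $X_1$. It has mean zero and variance at most $\e^2/9$, so $\P[|Y|\le\e/2]\ge1/2$.

Given such a value of $Y$, the interval $2^{-n}B-Y$ lies in $[-\e,3\e/4]$. It contains $X_1$ with probability at least $\sqrt\e/32$. In that case the recursion $X_{j+1}=2X_j+\omega_j$ gives $X_{n+1}=2^n(X_1+Y)\in B$. It also gives $|X_{j+1}-2^{j-n}X_{n+1}|\le\e$ for $0\le j<n$. So $X_1,\dots,X_n$ lie in $I_1$, and this recursion is the one that the process follows.

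We have shown that $\cP_\e^{n+1}\1_B\ge(\sqrt\e/64)\1_B$. Hence
\[
\liminf_{\e\to0}\log\lambda_\e\ge-\tfrac12\log2>-\log\tfrac32=\sup\cF.
\]
By Theorem~\ref{thm:global}, an accumulation point of principal quasi-ergodic measures lives on one chain class. It is therefore $\delta_0$ or $\delta_3$. Item (2) of that theorem, with $R=\{3\}$ and $E=0$, excludes $\delta_3$.
\end{proof}

Statement \eqref{star} also fails for surface diffeomorphisms, because of the classical figure-eight attractor (see \cite{CY}). If $D$ is a thin trapping neighbourhood of it and $\phi=0$, then $\lambda_\e=1$. The only invariant measure in $D$ sits at the saddle and has $\cF<0$.

\begin{proof}[Proof of Theorem~C(2)]
Let $I=[-0.1,0.1]$ and $D=I\cup(1+I)$. For $x\in I$, put $T(x)=2x$ and $T(1+x)=1+2x$. Then $\Lambda=\{0,1\}$, and for small $\e$ the two intervals do not communicate.

Let $\lambda_\e[b]$ be the growth rate on $I$ for the weight $e^b$. Its logarithm is $1$-Lipschitz in $b$ for the uniform norm. It depends only on the restriction of $b$ to $[-2\e,2\e]$, since a surviving path spends $O(\log(1/\e))$ steps outside that interval.

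Choose inductively $\e_j\downarrow0$ and smooth functions $b_j\ge0$ vanishing near $0$, as follows. Take $\e_j$ so small that $b_1,\dots,b_{j-1}$ vanish on $[-2\e_j,2\e_j]$. Let $\nu_j$ be an absolutely continuous principal quasi-ergodic measure on $I$ for the weight $1$ and noise size $\e_j$. Take $b_j$ with $\nu_j(b_j)>0$. Jensen's inequality gives
\[
\lambda_{\e_j}[b_j]\ge e^{\nu_j(b_j)}\lambda_{\e_j}[0]>\lambda_{\e_j}[-b_j].
\]
At each stage, scale $b_j$ down so much that $b=\sum_j(-1)^jb_j$ is $C^\infty$ and the later terms do not destroy any earlier strict inequality. Then $\lambda_{\e_j}[b]-\lambda_{\e_j}[-b]$ has sign $(-1)^j$.

Set $\phi(x)=b(x)$ and $\phi(1+x)=-b(x)$ for $x\in I$. Every principal quasi-ergodic measure for $\e_j$ lives on $I$ when $j$ is even, and on $1+I$ when $j$ is odd. So no choice of them converges.
\end{proof}

\appendix
\section{Quasi-ergodic measures for bounded transition densities}\label{sec:app}

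The measure below is the usual product of left and right eigenfunctions, as in \cite{BCL}. Passing first to a minimal invariant set, as in Perron--Frobenius theory for reducible matrices, removes the need for irreducibility or aperiodicity. We use the Krein--Rutman theorem: if a compact positive operator on $L^2$ has positive spectral radius, then this radius is an eigenvalue of the operator and of its adjoint, with non-negative eigenfunctions.

\begin{proposition}\label{prop:exist}
If $p_\e$ is bounded and $\lambda_\e>0$, there is an absolutely continuous principal quasi-ergodic measure.
\end{proposition}

\begin{proof}
We drop $\e$ from the notation. The kernel $k(x,y)=w(x)p(x,y)$ is bounded. Thus $\cP$ is Hilbert--Schmidt on $L^2(D,\rho)$ and maps this space boundedly into the bounded functions. Its spectral radius on $L^2$ is therefore $\lambda$.

\step1{A set on which $\lambda$ is a simple eigenvalue.}
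Write $\cP_A=\1_A\cP\1_A$. Let $\mathcal A$ be the family of Borel sets $A\subset D$ such that $k=0$ almost everywhere on $A\times(D\setminus A)$ and $\cP_A$ has spectral radius $\lambda$. This family contains $D$. It is closed under decreasing countable intersections, by convergence in Hilbert--Schmidt norm and upper semicontinuity of the spectral radius.

Starting from $A_1=D$, choose $A_{j+1}\subset A_j$ in $\mathcal A$ whose volume is within $1/j$ of the infimum among such sets. Then $A=\bigcap A_j$ is minimal in $\mathcal A$ up to null sets.

Let $g,g^*\ge0$ be eigenfunctions of $\cP_A$ and of its adjoint for $\lambda$. The set $\{g^*>0\}$ belongs to $\mathcal A$, so $g^*>0$ almost everywhere on $A$. If $f$ is real and $\cP_Af=\lambda f$, then $\cP_A|f|\ge\lambda|f|$. Integrating against $g^*$ shows that equality holds. Hence $\cP_Af^\pm=\lambda f^\pm$.

If $f^+$ and $f^-$ were both non-zero, $A\cap\{f^+=0\}$ would be a smaller member of $\mathcal A$. So every real eigenfunction has constant sign, and the eigenspace is one-dimensional. Since $\int gg^*\,d\rho>0$, there is no Jordan block. Normalise so that $\nu=gg^*\rho$ is a probability measure.

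\step2{The measure $\nu$ is principal and quasi-ergodic.}
For almost every $x\in A$, paths with $W_n>0$ stay in $A$ almost surely up to time $n$. For such $x$,
\[
\E_xW_n=\cP_A^n1(x)\ge\lambda^ng(x)/\|g\|_\infty.
\]
Hence $(\E_xW_n)^{1/n}\to\lambda$ for $\nu$-almost every $x$.

Let $f$ be bounded and measurable, and let $\lambda(t)$ be the spectral radius of $\cP_t=e^{tf}\cP_A$. It is an eigenvalue, and $|\log(\lambda(t)/\lambda)|\le|t|\|f\|_\infty$. Perturbation theory for a simple eigenvalue therefore gives $\log(\lambda(t)/\lambda)=t\nu(f)+o(t)$.

Since $\|\cP_t^n1\|_\infty\le K\|\cP_t^{n-1}\|_{L^2\to L^2}$, Jensen's inequality gives, for $\nu$-almost every $x$,
\[
\limsup_{n\to\infty}\,t\,\nu_{x,n}(f)\le\limsup_{n\to\infty}\frac1n\log\frac{\cP_t^n1(x)}{\cP_A^n1(x)}\le\log\frac{\lambda(t)}{\lambda}.
\]
Divide by $|t|$ and let $t\to0$ from each side. We obtain $\nu_{x,n}(f)\to\nu(f)$.
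\end{proof}

\end{document}
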